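\documentclass[11pt]{amsart}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\w}{\underline{w}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\title[Equivalences of superpotential polytopes]{Unimodular equivalences of superpotential polytopes for flag varieties in type A}
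\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each seed of the cluster structure on $SL_n/U$ has a Gross-Hacking-Keel-Kontsevich superpotential cone, whose slices are the polytopes of toric degenerations of the flag variety. Bossinger and Fourier proved that for the seeds of reduced words these polytopes are unimodularly equivalent to string polytopes.

We determine all unimodular equivalences between superpotential polytopes of regular weights, for every $n$ and arbitrary seeds. Each of them is induced by an automorphism of the flag variety that carries one degeneration to the other. This gives a converse to the theorem of Bossinger and Fourier. It also shows that at most $2^n$ seeds have the same toric limit.
\end{abstract}

\maketitle

\section{Introduction}

The variety $SL_n/B$ of complete flags has many toric degenerations. Representation theory produces finitely many of them, and cluster theory produces infinitely many as soon as $n\ge 6$. Different constructions sometimes lead to the same polytope. The aim of this article is to account for all such coincidences among the degenerations of cluster type. We begin with the two constructions.

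\subsection{String cones}
A reduced expression $\w_0$ of the longest element of $S_n$ determines a weighted string cone $\mathcal Q_{\w_0}$ \cite{Lit98,BZ01}. Its slice $\mathcal Q_{\w_0}(\lambda)$ at a dominant weight $\lambda$ is the string polytope, which governs Caldero's toric degeneration \cite{Cal02}. Cho, Kim, Lee and Park \cite{CKLP21} found all $\w_0$ for which it is unimodularly equivalent to the Gelfand-Tsetlin polytope.

\subsection{Cluster algebras}
Gross, Hacking, Keel and Kontsevich \cite{GHKK18} and Magee \cite{Mag15} attach to every seed $s$ of $SL_n/U$ a cone $\Xi_s$, cut out by the tropicalized superpotential. Its slices $\Xi_s(\lambda)$ again define toric degenerations of $SL_n/B$. For the flag variety, the main theorem of Bossinger and Fourier \cite{BF19} is a unimodular equivalence
\[
\Psi:\mathcal Q_{\w_0}(\lambda)\longrightarrow \Xi_{s_{\w_0}}(\lambda),
\]
where $s_{\w_0}$ is the seed of the pseudoline arrangement of $\w_0$. Genz, Koshevoy and Schumann \cite{GKS20} obtained such equivalences in simply-laced types. Fujita and Oya \cite{FO25} realized the polytopes of all seeds as Newton-Okounkov bodies, in all types. These results construct equivalences, but do not say whether there are others.

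\begin{question}\label{Q}
For which seeds are $\Xi_s(\lambda)$ and $\Xi_{s'}(\lambda')$ unimodularly equivalent, and by which maps? Which of these polytopes are equivalent to a given string polytope?
\end{question}

Hong, Kim and Lee \cite{HKL26} pose this problem and settle it by computer for $SL_5$ and $\lambda=2\rho$. The case of $SL_4$ was treated in \cite{CFHL23}. For $SL_5$ the $672$ seeds fall into $162$ classes. The symmetries of the exchange graph that preserve these classes have $176$ orbits, so they do not explain all coincidences. In infinite cluster type, Cho, Kim, Kim and Park \cite{CKKP25,CKKP26} showed that infinitely many classes occur.

\subsection{Summary of the results}
Let $\G$ be the set of $2\cdot n!$ automorphisms of $\C[SL_n/U]$ given by a permutation of the coordinates of $\C^n$, possibly followed by the diagram automorphism. Most of them do not preserve the cluster structure.

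The degeneration of a seed $s$ is defined by a lowest term valuation $\nu_s$. It depends on an auxiliary total order, and we say that the valuations obtained from the admissible orders \emph{belong to} $s$. An element $\tau\in\G$ \emph{conjugates $s$ to $s'$} if $\nu_{s'}\circ\tau$ belongs to $s$. Then $\tau$ identifies the two degenerations and induces a unimodular equivalence $\Phi_\tau:\Xi_s\to\Xi_{s'}$ (see \S\ref{subsec:val}). Our main result is that nothing else happens.

\begin{theorem}\label{thm:main}
Let $n\ge3$, let $s,s'$ be arbitrary seeds of $SL_n/U$ and let $\lambda,\lambda'$ be regular dominant weights. The unimodular equivalences $\Xi_s(\lambda)\to\Xi_{s'}(\lambda')$ are exactly the restrictions of the maps $\Phi_\tau$, where $\tau\in\G$ conjugates $s$ to $s'$ and sends $\lambda$ to $\lambda'$. Different $\tau$ give different equivalences.
\end{theorem}

Nothing is assumed about compatibility with weights or with the cluster structure. Composing with $\Psi$, we turn the theorem of \cite{BF19} for flag varieties into an if and only if statement.

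\begin{corollary}\label{cor:string}
Let $\lambda,\lambda'$ be regular dominant and let $s$ be any seed. The unimodular equivalences $\mathcal Q_{\w_0}(\lambda)\to\Xi_s(\lambda')$ are exactly the maps $\Phi_\tau\circ\Psi$, where $\tau\in\G$ conjugates $s_{\w_0}$ to $s$ and sends $\lambda$ to $\lambda'$.
\end{corollary}

The proof of Theorem~\ref{thm:main} has two independent parts. We show that one polytope determines the whole cone together with its grading (Theorem~\ref{thm:grading}). We also show that the graded cone determines the action of the maximal torus, up to $S_n$ (Theorem~\ref{thm:weights}). As applications we classify the toric Fano limits and bound the size of an equivalence class (Corollaries~\ref{cor:fano} and~\ref{cor:count}). Our induction is special to complete flags in type A, and Question~\ref{Q} is not answered here for other types or for Schubert varieties.

\medskip
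We fix notation in \S\ref{sec:prep}. In \S\ref{sec:red} we describe two ways of passing from $n$ to $n-1$, and in \S\ref{sec:weights} we use them to recover the weights and the seed. The grading is recovered in \S\ref{sec:grading}. The proof of Theorem~\ref{thm:main} and the applications are in \S\ref{sec:apply}.

\section{Preparation}\label{sec:prep}

\subsection{Notation for \texorpdfstring{$SL_n(\C)$}{SLn}}
We write $[i,j]=\{i,\dots,j\}$, $[n]=[1,n]$ and $N=\binom n2$. Let $(z_{aj})$ be a generic $n\times n$ matrix. For $\varnothing\ne I\subset[n]$ let $p_I$ be its minor with rows $I$ and columns $[|I|]$. Let $R_n$ be the algebra generated by all $p_I$, and $R_n^\circ$ the subalgebra generated by those with $I\neq[n]$. Then
\[
R_n^\circ=\C[SL_n/U]=\bigoplus_\lambda H^0(SL_n/B,L_\lambda),
\]
and $R_n$ is the polynomial ring $R_n^\circ[p_{[n]}]$.

The algebra $R_n$ has two gradings: the \emph{degree} $\deg p_I=\omega_{|I|}\in\bigoplus_{k=1}^n\Z\omega_k$ and the \emph{weight} $\wt p_I=\epsilon_I\in\Z^n$, where $\epsilon_I$ is the indicator vector of $I$. \emph{Homogeneous} refers to both. The minors $p_{[i,j]}$ are called \emph{solid}. We use the Pl\"ucker relations
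\begin{align}
p_{Sb}\,p_{Sac}&=p_{Sa}\,p_{Sbc}+p_{Sc}\,p_{Sab} &&(a<b<c \text{ not in } S),\label{eq:three}\\
p_I\,p_J&=\sum_{d\in J\setminus I}\pm\, p_{I-c+d}\,p_{J-d+c} &&(|I|\le|J|,\ c\in I\setminus J),\label{eq:exch}
\end{align}
where $Sb$ stands for $S\cup\{b\}$ and so on.

A permutation $\sigma\in S_n$ acts on the rows, so that $\sigma p_I=\pm p_{\sigma I}$. The diagram automorphism of $SL_n$ induces an automorphism $\theta$ of $R_n^\circ$ with $\theta p_I=\pm p_{I^*}$, where $I^*=\{n+1-a\mid a\notin I\}$. We put $\G=\{\sigma,\theta\sigma\mid\sigma\in S_n\}$. Permutations preserve degrees, while $\theta$ exchanges $\omega_k$ and $\omega_{n-k}$.

\subsection{Cluster algebras}\label{subsec:cluster}
Consider an arrangement of $n$ pseudolines, labelled from bottom to top at the left end, in which any two cross exactly once. A chamber carries the minor $p_I$, where $I$ is the set of lines below it. The chamber minors other than $p_{[n]}$ form the cluster of a seed of $R_n^\circ$ \cite{BFZ96,BFZ05}. Its frozen variables are $p_{[1,k]}$ and $p_{[n-k+1,n]}$ for $k\in[n-1]$, so there are two of each degree $\omega_k$. A braid move is a mutation with exchange relation \eqref{eq:three}. Every $p_I$ is a chamber minor of some arrangement, and the chamber minors of $s_1\,s_2s_1\cdots s_{n-1}\cdots s_1$ are the solid minors.

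A \emph{seed} will mean any seed in this mutation class, up to relabelling. Let $s$ be a seed with cluster $(A_j)$ and exchange matrix $(\varepsilon_{kj})$. Let $(e_j)$ be the standard basis of the lattice $\Z^{N+n-1}$ of exponents. For mutable $k$ put $\hat y_k=\prod_jA_j^{\varepsilon_{kj}}$, the ratio of the two exchange monomials. We need the following facts.

\begin{enumerate}[(C1)]
\item The exchange matrix has full rank. Cluster variables are homogeneous and lie in $R_n^\circ$ after multiplication by a monomial in the frozen variables. Every element of $R_n^\circ$ is a Laurent polynomial in the $A_j$ in which the frozen variables have non-negative exponents. See \cite{BFZ05} and \cite[Proposition~11.2]{FZ03}.
\item The algebra $R_n^\circ$ has a homogeneous basis of $\vartheta$-functions $\vartheta_g$, indexed by the lattice points of the superpotential cone $\Xi_s$. Each is of the form $A^g(1+P)$, with $P$ a polynomial in the $\hat y_k$ without constant term. For frozen $f$ we have $A_f\vartheta_g=\vartheta_{g+e_f}$. See \cite{Mag15} and \cite[Corollary~0.20]{GHKK18}.
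\item The superpotential is a sum of Laurent polynomials, one for each frozen $f$, and $\Xi_s$ is defined by $m\ge0$ for all their exponents $m$. An exponent $m$ of the summand of $f$ satisfies $m(e_f)=1$ and $m(e_{f'})=0$ for the other frozen $f'$ \cite{GHKK18,Mag15}. We say that $m$ has \emph{class} $f$.
\end{enumerate}

The sign convention of \cite{BF19} replaces $\Xi_s$ by its negative. The degree is a linear map on exponents, and $\Xi_s(\lambda)=\Xi_s\cap\deg^{-1}(\lambda)$.

\subsection{Valuations}\label{subsec:val}
A valuation on $R_n$ or $R_n^\circ$ is understood to be trivial on $\C^*$. It takes values in a totally ordered lattice $M$, generated by the \emph{value semigroup} $\Gamma$ of the non-zero elements, and we extend it to the field of fractions.

\begin{definition}
A valuation $\nu$ is \emph{monomial} if the values of the solid minors form a basis of $M$. It \emph{belongs to the seed} $s$ if the values of the cluster of $s$ form a basis of $M$ and $\nu(\hat y_k)>0$ for all mutable $k$.
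\end{definition}

If the values of a cluster form a basis, then $\nu$ returns the lowest exponent of the Laurent expansion in that cluster. Hence for monomial $\nu$ the degree and the weight induce linear maps on $M$, and every element of $\Gamma$ is the value of a homogeneous element. The elements of $\Gamma$ of degree $\omega_k$ are exactly the $\nu(p_I)$ with $|I|=k$.

A monomial valuation on $R_n^\circ$ extends to $R_n$ by assigning a new basis vector to $p_{[n]}$. This replaces $\Gamma$ by $\Gamma\times\Z_{\ge0}$, and we pass freely between the two algebras.

\begin{lemma}\label{lem:clusters}
If the values of one cluster form a basis of $M$, then so do the values of every cluster.
\end{lemma}

\begin{proof}
In an exchange relation $A_kA_k'=M_1+M_2$, the monomials $M_1,M_2$ are distinct and do not involve $A_k$. So their values differ, and $\nu(A_k')=\min(\nu(M_1),\nu(M_2))-\nu(A_k)$. The new values are again a basis.
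\end{proof}

Thus a valuation that belongs to a seed is monomial. Moreover, if $\nu$ is monomial then so is $\nu\circ\theta$. Indeed, up to sign $\theta$ sends the chamber minors of an arrangement to those of the arrangement turned upside down.

For every seed $s$ we fix a total order on $\Z^{N+n-1}$ in which the exponents of all $\hat y_k$ are positive, as we may by (C1). Let $\nu_s$ be the resulting lowest term valuation. These valuations were introduced by Fujita and Oya \cite{FO25}. By (C2), every $\nu$ belonging to $s$ satisfies
\begin{equation}\label{eq:theta}
\nu(\vartheta_g)=\textstyle\sum_j g_j\,\nu(A_j).
\end{equation}
In particular, the value semigroup of $\nu_s$ is the set of lattice points of $\Xi_s$.

\begin{definition}
An element $\tau\in\G$ \emph{conjugates $s$ to $s'$} if $\nu_{s'}\circ\tau$ belongs to $s$. In this case $\Phi_\tau$ denotes the lattice isomorphism $e_j\mapsto\nu_{s'}(\tau A_j)$.
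\end{definition}

By \eqref{eq:theta}, $\Phi_\tau$ maps $\Xi_s$ onto $\Xi_{s'}$ and $\Xi_s(\lambda)$ onto $\Xi_{s'}(\tau\lambda)$. For given $s$ and $s'$, conjugacy is a finite condition on the Laurent expansions of the $\tau A_j$ in the seed $s'$.

\section{Pseudoline arrangements and two reductions}\label{sec:red}

In this section $n\ge1$ is arbitrary, and $\nu$ is a monomial valuation on $R_n$ with value semigroup $\Gamma\subset M$. We denote by $x_1,\dots,x_n:M\to\Z$ the coordinates of the weight. A \emph{facet form} of $\Gamma$ is a primitive linear form on $M$ that is non-negative on $\Gamma$ and whose kernel is spanned over $\Q$ by elements of $\Gamma$.

\subsection{Deleting a line}
For $a\in[n]$ let $R^{(a)}\cong R_{n-1}$ be the subalgebra generated by the $p_I$ with $a\notin I$. It is the sum of the weight spaces with $x_a=0$.

\begin{lemma}\label{lem:delete}
The restriction of $\nu$ to $R^{(a)}$ is monomial, with value semigroup $\Gamma\cap\{x_a=0\}$. Moreover, $x_a$ is a sum of facet forms of $\Gamma$.
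\end{lemma}

\begin{proof}
We build an arrangement in three stages. First line $a$ rises to the top, crossing $a+1,\dots,n$. Then the other lines reverse their order below it, following the word $s_1\,s_2s_1\cdots s_{n-2}\cdots s_1$. Finally line $a$ descends, crossing $1,\dots,a-1$.

The chamber minors not containing $a$ are the solid minors of $R^{(a)}$. Their values are independent by Lemma~\ref{lem:clusters}, which proves the first claim.

The chamber minors containing $a$ are the $p_{[1,k]}$ with $k\ge a$ and the $p_{[j,n]}$ with $j\le a$. Each is frozen or equal to $p_{[n]}$. Take the basis of $M$ given by this arrangement. The dual basis vectors of these minors are facet forms by (C1), and their sum is $x_a$.
\end{proof}

\subsection{The generic fibre over projective space}
Put $Z_a=(z_{a2},\dots,z_{an})/z_{a1}$ and $Y_c=Z_{c+1}-Z_c$ for $c\in[n-1]$. The rows $Y_c$ form a generic $(n-1)\times(n-1)$ matrix, algebraically independent of $p_1,\dots,p_n$. Its minors $y_C$, with rows $C\subset[n-1]$ and columns $[|C|]$, generate an algebra $\bar R\cong R_{n-1}$. We put $y_\varnothing=1$.

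Let $I=\{i_1<\dots<i_k\}$. We write $C\prec I$ if $C=\{c_1<\dots<c_{k-1}\}$ with $i_j\le c_j<i_{j+1}$ for all $j$. Dividing each row of $p_I$ by its first entry and subtracting consecutive rows gives the classical branching formula
\begin{equation}\label{eq:branch}
p_I=\Big(\prod_{a\in I}p_a\Big)\sum_{C\prec I}y_C .
\end{equation}

Fix $k\ge2$. For $J\subset[n]$ let $V_J$ be the span of the sums $\sum_{C\prec I}y_C$ with $I\subset J$ and $|I|=k$. If we identify $y_C$ with $Y_{c_1}\wedge\dots\wedge Y_{c_{k-1}}$, then
\begin{equation}\label{eq:VJ}
V_J=\textstyle\bigwedge^{k-1}\langle Z_a-Z_b\mid a,b\in J\rangle .
\end{equation}
In particular $V_{[n]}$ contains every $y_C$ with $|C|=k-1$. Therefore
\[
R_n[p_1^{-1},\dots,p_n^{-1}]=\C[p_1^{\pm1},\dots,p_n^{\pm1}]\otimes\bar R .
\]

By \eqref{eq:branch} we have $p_{[i,j]}=y_{[i,j-1]}\,p_i\cdots p_j$. So the restriction of $\nu$ to $\bar R$ is monomial. Let $\bar\Gamma\subset\bar M$ be its value semigroup, and let $\bar x_1,\dots,\bar x_{n-1}$ be its weight coordinates. Let $M_1\subset M$ be spanned by $\nu(p_1),\dots,\nu(p_n)$. Then
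\begin{equation}\label{eq:split}
M=M_1\oplus\bar M,\qquad \Gamma+M_1=M_1\oplus\bar\Gamma .
\end{equation}
We identify $\bar M$ with $M/M_1$, so that $\bar\Gamma$ is the image of $\Gamma$. The degree on $\bar M$ is obtained from the degree on $M$ by discarding $\omega_1$ and lowering the other indices by one.

\begin{lemma}\label{lem:generate}
The facet forms of $\Gamma$ generate the dual lattice of $M$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. In general, the facet forms of $\bar\Gamma$ pull back to facet forms of $\Gamma$, and by induction they generate the annihilator of $M_1$. The forms $x_1,\dots,x_n$ restrict to a basis of the dual of $M_1$, and they are sums of facet forms by Lemma~\ref{lem:delete}.
\end{proof}

\subsection{Heights}
For $a\in[n]$ and $\varnothing\ne C\subset[n-1]$ we define the \emph{height}
\[
h_a(C)=\min\{x_a(\gamma)\mid\gamma\in\Gamma\cap(\nu(y_C)+M_1)\}.
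\]
The values $\nu(y_C)$ are pairwise distinct, since they have different weights in $\bar M$.

\begin{lemma}\label{lem:height}
\begin{enumerate}[(i)]
\item We have $h_1(C)=\bar x_1(\nu(y_C))$ and $h_n(C)=\bar x_{n-1}(\nu(y_C))$.
\item Let $1<a<n$. Then $h_a(C)=0$ if $C$ contains neither of $a-1,a$, and $h_a(C)=1$ if it contains both. Suppose $S$ contains neither. Then $h_a$ equals $1$ on that one of $S\cup\{a-1\}$ and $S\cup\{a\}$ whose minor has the larger value, and $0$ on the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=|C|+1$. The elements of $\nu(y_C)+M_1$ have degree in $\omega_k+\Z\omega_1$. By \eqref{eq:branch}, the part of $R_n$ with such a degree and with weight $\mathbf m\in\Z^n_{\ge0}$ is $p_1^{m_1}\cdots p_n^{m_n}V_J$, where $J$ is the support of $\mathbf m$. Hence $h_a(C)=0$ if $\nu(y_C)$ is a value on $V_{[n]\setminus a}$, and $h_a(C)=1$ otherwise.

Now use \eqref{eq:VJ}. For $a=1$ the space $V_{[n]\setminus a}$ has as a basis the $y_C$ with $1\notin C$, and for $a=n$ those with $n-1\notin C$. For $1<a<n$ a basis is given by the $y_S$ and the $y_{S\cup\{a-1\}}+y_{S\cup\{a\}}$, where $S$ has the appropriate size and contains neither $a-1$ nor $a$. In each case the basis elements have distinct values, and the claim follows.
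\end{proof}

\begin{lemma}\label{lem:linear}
Let $\ell$ be a linear form on $\bar M$ with $h_a(C)=\ell(\nu(y_C))$ for all $C$. Then $\ell=\bar x_b$ for some $b\in[n-1]$.
\end{lemma}

\begin{proof}
The $\nu(y_C)$ span $\bar M$, so by Lemma~\ref{lem:height}(i) we may assume $1<a<n$. Write $\{a-1,a\}=\{b,c\}$ with $\nu(y_b)>\nu(y_c)$. Call a set $S$ disjoint from $\{b,c\}$ \emph{reversed} if $\nu(y_{Sb})<\nu(y_{Sc})$. By Lemma~\ref{lem:height}(ii), the form $D=\ell-\bar x_b$ takes the value $-1$ on $\nu(y_{Sb})$ and $+1$ on $\nu(y_{Sc})$ for reversed $S$. It vanishes on all other $\nu(y_C)$.

Suppose that there is a reversed set, and choose one of the smallest size. It is not empty, so we can write it as $S\cup\{d\}$ with $d\notin S$. By minimality $D$ vanishes on $\nu(y_{Sb})$, $\nu(y_{Sc})$ and $\nu(y_{Sd})$. So on the values of the three products
\[
y_{Sd}\,y_{Sbc},\qquad y_{Sb}\,y_{Sdc},\qquad y_{Sc}\,y_{Sdb}
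\]
the form $D$ equals $0$, $1$ and $-1$. Hence these three values are distinct. This is impossible, because the products are linearly dependent by \eqref{eq:three}. Therefore $D=0$.
\end{proof}

For $0\le j\le n-1$ let $C_j\subset[n-1]$ be the set of size $j$ for which $\nu(y_{C_j})$ is smallest.

\begin{lemma}\label{lem:chain}
We have $C_0\subset C_1\subset\dots\subset C_{n-1}$.
\end{lemma}

\begin{proof}
Suppose $c\in C_j\setminus C_{j+1}$. Then \eqref{eq:exch} expresses $y_{C_j}y_{C_{j+1}}$ as a sum of terms of strictly larger value, a contradiction.
\end{proof}

\section{Recovering the weights and the seed}\label{sec:weights}

\subsection{The weights}
The next theorem requires no finite generation.

\begin{theorem}\label{thm:weights}
Let $\nu,\nu'$ be monomial valuations on $R_n$, and let $\phi:\Gamma\to\Gamma'$ be an isomorphism of their value semigroups that preserves the degree. Then there is $\sigma\in S_n$ such that $\phi(\nu(p_I))=\nu'(p_{\sigma I})$ for all $I$.
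\end{theorem}

\begin{proof}
We argue by induction on $n$, the case $n=1$ being clear. Extend $\phi$ linearly to $M\to M'$. Primes will refer to $\nu'$.

Looking at degree $\omega_1$, we find $\sigma\in S_n$ with $\phi(\nu(p_a))=\nu'(p_{\sigma a})$. So $\phi(M_1)=M_1'$, and the linear forms
\[
\delta_a=x'_{\sigma a}\circ\phi-x_a\qquad(a\in[n])
\]
factor through $\bar M$. We must show that they vanish, since a minor is determined by its weight.

By \eqref{eq:split}, $\phi$ induces a degree preserving isomorphism $\bar\phi:\bar\Gamma\to\bar\Gamma'$. By induction there is $\bar\sigma\in S_{n-1}$ with $\bar\phi(\nu(y_C))=\nu'(y_{\bar\sigma C})$ for all $C$. In particular $\bar x'_{\bar\sigma c}\circ\bar\phi=\bar x_c$.

\medskip
\emph{Step 1: $\delta_1=\bar x_b-\bar x_1$ for some $b\in[n-1]$.}
The map $\phi$ sends $\Gamma\cap(\nu(y_C)+M_1)$ onto $\Gamma'\cap(\nu'(y_{\bar\sigma C})+M_1')$. With Lemma~\ref{lem:height}(i) this gives
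\[
h'_{\sigma1}(\bar\sigma C)=h_1(C)+\delta_1(\nu(y_C))=(\bar x_1+\delta_1)(\nu(y_C)).
\]
So $h'_{\sigma1}$ is given by the linear form $(\bar x_1+\delta_1)\circ\bar\phi^{-1}$. By Lemma~\ref{lem:linear} for $\nu'$, this form is a weight coordinate of $\bar M'$. Hence $\bar x_1+\delta_1=\bar x_b$ for some $b$.

\medskip
\emph{Step 2: every $\delta_a$ vanishes on every $\nu(y_{C_j})$.}
Put $d_a=\delta_a(\nu(y_{C_j}))$ and $d=(d_a)\in\Z^n$. Cutting $[n]$ after each element of $C_j$ divides it into $j+1$ intervals. We have $C_j\prec I$ exactly when $I$ contains one element of each interval.

For such $I$, formula \eqref{eq:branch} and the minimality of $C_j$ give $\nu(p_I)\in\nu(y_{C_j})+M_1$. Now $\phi(\nu(p_I))$ has degree $\omega_{j+1}$, so it is the value of a minor. Hence $\epsilon_I+d$ has entries in $\{0,1\}$, with sum $j+1$.

If $a$ lies in an interval with at least two elements, then $a$ belongs to some of these $I$ and not to others, so $d_a=0$. If $a$ forms an interval by itself, it belongs to all of them, so $d_a\le0$. As $\sum_ad_a=0$, we get $d=0$.

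\medskip
\emph{Step 3: $\delta_1=\delta_n=0$.}
Suppose $b\neq1$ in Step 1. By Lemma~\ref{lem:chain}, some $C_j$ contains exactly one of $1$ and $b$. Then $\delta_1(\nu(y_{C_j}))=\pm1$, contrary to Step 2. So $\delta_1=0$. The same argument, starting from $h_n$, gives $\delta_n=0$.

\medskip
\emph{Step 4: all $\delta_a$ vanish.}
Let $a\in\{1,n\}$. By Step 3, $\phi$ maps $\Gamma\cap\{x_a=0\}$ onto $\Gamma'\cap\{x'_{\sigma a}=0\}$. By Lemma~\ref{lem:delete} the induction hypothesis applies to this restriction. It yields a bijection $[n]\setminus a\to[n]\setminus\sigma a$, and degree $\omega_1$ shows that this bijection is $\sigma$.

Thus $\phi(\nu(p_I))=\nu'(p_{\sigma I})$ whenever $I$ omits $1$ or $n$. The same holds for $I=[n]$, for reasons of degree. These cases cover all solid minors, whose values are a basis of $M$. So all $\delta_a$ vanish.
\end{proof}

\subsection{The seed}
The first step of the next proof is the construction of a reduced basis, as in Gr\"obner theory \cite{Stu96}.

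\begin{proposition}\label{prop:seed}
Let $\nu,\nu'$ be monomial valuations on $R_n^\circ$ with values in the same lattice, for possibly different total orders. Suppose that they agree on the solid minors and have the same value semigroup $\Gamma$. Then they agree on all cluster variables. If $\nu$ belongs to a seed $s$, then so does $\nu'$.
\end{proposition}

\begin{proof}
Suppose that $\nu$ and $\nu'$ agree on a cluster $(A_j)$. It suffices to show that in each exchange relation $A_kA_k'=M_1+M_2$ of this cluster they select the same term as the lower one. Both claims then follow by induction on the number of mutations.

By Lemma~\ref{lem:clusters} we can identify the value lattice with the lattice of exponents of $(A_j)$. Consider the map that keeps, in the Laurent expansion of an element of $R_n^\circ$, only the terms with exponents in $\Gamma$. It is injective, because the lowest term survives. In each degree its source and target have the same finite dimension, so it is bijective. Thus for each $\gamma\in\Gamma$ there is $f_\gamma\in R_n^\circ$ whose only term with exponent in $\Gamma$ is $A^\gamma$. It follows that $\nu(f_\gamma)=\nu'(f_\gamma)=\gamma$.

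Assume that $M_1$ is the lower term for $\nu$ and $M_2$ is the lower term for $\nu'$. Choose a frozen monomial $u$ with $uA_k'\in R_n^\circ$. Then $\gamma=\nu'(uA'_k)$ lies in $\Gamma$ and is the exponent of $uM_2/A_k$.

The element $f_\gamma$ is also a Laurent polynomial in the mutated cluster. Hence its part of degree $-1$ in $A_k$ has the form $uA'_kP$, with $P$ a Laurent polynomial in the remaining variables. This part contains $A^\gamma$, which is the lowest term for both orders. For $\nu'$ we get $\nu'(P)=0$, so $P$ has a non-zero constant term. For $\nu$ we get $\nu(P)=\nu(M_2)-\nu(M_1)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:oneseed}
A valuation belongs to at most one seed.
\end{lemma}

\begin{proof}
Let $\nu$ belong to $s$ and $s'$. By the separation formula \cite[Proposition~3.13]{FZ07}, $\hat y'_k$ is the product of $\prod_j\hat y_j^{c_{jk}}$ with integer powers of $F$-polynomials in the $\hat y_j$. Here $(c_{jk})$ is the $C$-matrix of $s'$ with respect to $s$. The $F$-polynomials have constant term $1$ and the columns of $(c_{jk})$ are sign-coherent \cite{GHKK18}. So $\nu(\hat y_k')=\sum_jc_{jk}\nu(\hat y_j)$, and $(c_{jk})$ is non-negative.

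The $\nu(\hat y_j)$ are linearly independent. So by symmetry the inverse matrix is also a non-negative integer matrix, and $(c_{jk})$ is a permutation matrix. By the synchronicity theorem \cite{Nak21}, a seed with such a $C$-matrix is a relabelling of the initial seed.
\end{proof}

\section{Recovering the cone from one polytope}\label{sec:grading}

In this section $n\ge3$. Fix a seed $s$ and a regular dominant weight $\lambda$, and put $\Delta=\Xi_s(\lambda)$. Let $M=\Z^{N+n-1}$, and let $M^0\subset M$ be the kernel of the degree, a lattice of rank $N$. Let $\F$ be the set of facet forms of $\Xi_s$. By (C3) each of them has a class.

\subsection{Facets and their classes}

\begin{lemma}\label{lem:facets}
The polytope $\Delta$ has dimension $N$, and its facets correspond bijectively to the elements of $\F$. The restriction of each $m\in\F$ to $M^0$ is primitive.
\end{lemma}

\begin{proof}
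There is a combination of all frozen $e_f$ with positive coefficients and of degree $\lambda$. It is an interior point of $\Xi_s$, so $\dim\Delta=N$.

Let $m\in\F$ have class $f$. Take a small vector in the relative interior of the facet $m=0$ of $\Xi_s$. Add a non-negative combination of frozen vectors other than $e_f$ to reach degree $\lambda$. At the resulting point of $\Delta$ the form $m$ vanishes and all other elements of $\F$ are positive. This proves the bijection.

If $f^*$ is the other frozen index of the same degree as $f$, then $e_f-e_{f^*}\in M^0$ and $m(e_f-e_{f^*})=1$.
\end{proof}

\begin{lemma}\label{lem:classes}
If a face $F$ of $\Delta$ lies in facets of $t$ different classes, then $F$ has codimension at least $t$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_t$ be these classes. By (C2), the ideal $(A_{f_1},\dots,A_{f_t})$ of $R_n^\circ$ is spanned by the $\vartheta_g$ with $g-e_{f_i}\in\Xi_s$ for some $i$. By (C3), no lattice point $g$ of a dilate $kF$ has this property. So the corresponding $\vartheta_g$ are linearly independent modulo the ideal.

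For large $k$, the quotient in degree $k\lambda$ embeds into $H^0(Z,L_{k\lambda})$ by Serre vanishing. Here $Z\subset SL_n/B$ is the subscheme defined by $A_{f_1},\dots,A_{f_t}$. Hence $\dim F\le\dim Z$.

The common zero set of $r$ of the minors $p_{[1,k]}$ is a union of Schubert varieties for $B^-$. Each has codimension at least $r$, since its Weyl group element involves $r$ different simple reflections. The same holds for the minors $p_{[n-k+1,n]}$ and $B$. Opposite Schubert varieties meet properly, so $\dim Z\le N-t$.
\end{proof}

\subsection{Divisors that are Cartier in codimension three}
Define $\iota:M_\Q\to\Q^\F$ by $\iota(g)=(m(g))_{m\in\F}$. It is injective by Lemma~\ref{lem:generate}. We show that its image can be read off from $\Delta$.

\begin{definition}
Let $\mathcal P\subset\Q^\F$ consist of the vectors $(c_m)$ with the following property. For every face $F$ of $\Delta$ of codimension at most $3$ there is $u\in M^0_\Q$ such that $c_m=m(u)$ for all $m\in\F$ vanishing on $F$.
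\end{definition}

\begin{proposition}\label{prop:lefschetz}
We have $\mathcal P=\iota(M_\Q)$.
\end{proposition}

\begin{proof}
Let $F$ be a face of codimension at most $3$, and let $E\subset M_\Q$ be the common kernel of the $m\in\F$ that vanish on $F$. By Lemma~\ref{lem:classes} these forms have at most three classes. So for all $k$ with at most one exception, $E$ contains a frozen vector of degree $\omega_k$. It also contains the rational points of $F$, which have the regular degree $\lambda$. Hence $E+M^0_\Q=M_\Q$. This proves $\iota(M_\Q)\subset\mathcal P$.

It remains to show that $\mathcal P/\iota(M^0_\Q)$ has dimension at most $n-1$. Let $X_0$ be the normal projective toric variety of $\Delta$, and let $X_0'$ be the union of its orbits of codimension at most $3$. By Lemma~\ref{lem:facets} and \cite[Chapter~4]{CLS11}, $\mathcal P/\iota(M^0_\Q)$ is the space of classes in $\Cl(X_0)_\Q$ that are $\Q$-Cartier on $X_0'$.

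The valuation $\nu_s$ gives a flat projective degeneration of $SL_n/B$ to $X_0$ over the affine line \cite[Theorem~1]{An13}. Intersect this family with $N-3$ general hypersurfaces and base change to $\C[[t]]$. We obtain a flat projective family $\mathcal Y$ of threefolds. Its special fibre $Y_0$ is integral and normal, and lies in $X_0'$. Its geometric generic fibre is a smooth complete intersection of ample divisors in a flag variety. By the Grothendieck-Lefschetz theorem \cite[Corollary~IV.3.3]{Ha70}, the Picard group of that fibre has rank $n-1$.

On the toric variety $X_0$, the structure sheaf has no higher cohomology, and negative powers of an ample line bundle have no cohomology below degree $N$ \cite[\S9.2]{CLS11}. The Koszul complex then gives $H^1(Y_0,\mathcal O)=H^2(Y_0,\mathcal O)=0$. So line bundles on $Y_0$ extend uniquely to all infinitesimal neighbourhoods. By Grothendieck's existence theorem, $\Pic(\mathcal Y)\cong\Pic(Y_0)$.

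Since $Y_0$ is an integral principal divisor, $\Pic(\mathcal Y)$ embeds into the Picard group of the generic fibre, and hence into that of the geometric generic fibre. Thus $\Pic(Y_0)$ has rank at most $n-1$.

Finally we use the theorem of Ravindra and Srinivas \cite[Theorem~1]{RS06}. For a normal projective complex variety of dimension at least $4$, restriction to a general member of a very ample linear system is an isomorphism on divisor class groups. Applying it $N-3$ times gives $\Cl(X_0)\cong\Cl(Y_0)$. So $\mathcal P/\iota(M^0_\Q)$ embeds into $\Pic(Y_0)_\Q$, as required.
\end{proof}

\begin{theorem}\label{thm:grading}
Let $\lambda,\lambda'$ be regular dominant. Every unimodular equivalence $\phi:\Xi_s(\lambda)\to\Xi_{s'}(\lambda')$ extends to a lattice isomorphism $\Phi$ with $\Phi(\Xi_s)=\Xi_{s'}$. This isomorphism either preserves degrees or acts on them by $\omega_k\mapsto\omega_{n-k}$.
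\end{theorem}

\begin{proof}
By Lemma~\ref{lem:facets}, $\phi$ gives a bijection $m\mapsto m'$ from $\F$ to $\F'$ with $m'\circ\phi=m$ on $\Xi_s(\lambda)$. The space $\mathcal P$ is defined in terms of the faces of the polytope and their primitive normals. So this bijection identifies $\mathcal P$ with $\mathcal P'$.

By Proposition~\ref{prop:lefschetz} we may put $\Phi=\iota'^{-1}\circ\iota$. Then $m'\circ\Phi=m$ for all $m\in\F$. Hence $\Phi$ extends $\phi$ and maps $\Xi_s$ onto $\Xi_{s'}$. It is a lattice isomorphism by Lemma~\ref{lem:generate}.

As $\Phi$ extends $\phi$, it maps $M^0$ onto $M'^0$. So it induces an automorphism of the lattice of degrees that preserves the dominant cone. Such an automorphism permutes the $\omega_k$.

Let $k\ne l$. The slice of either cone at $\rho-\omega_k-\omega_l$ has the dimension of the corresponding partial flag variety. This is $N-3$ if $|k-l|=1$ and $N-2$ otherwise. So the permutation is an automorphism of the Dynkin diagram.
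\end{proof}

\section{Applications of Theorems~\ref{thm:weights} and~\ref{thm:grading}}\label{sec:apply}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in \S\ref{subsec:val} that the maps $\Phi_\tau$ are unimodular equivalences. Conversely, let $\phi$ be given and extend it to $\Phi$ by Theorem~\ref{thm:grading}. Put $\eta=\mathrm{id}$ if $\Phi$ preserves degrees, and $\eta=\theta$ otherwise.

The valuations $\nu_s$ and $\nu_{s'}\circ\eta$ are monomial, and $\Phi$ is a degree preserving isomorphism of their value semigroups. We adjoin $p_{[n]}$ and apply Theorem~\ref{thm:weights}. This gives $\sigma\in S_n$ such that $\tau=\eta\sigma$ satisfies
\begin{equation}\label{eq:final}
\Phi(\nu_s(p_I))=\nu_{s'}(\tau p_I)\qquad\text{for all }I.
\end{equation}

Identify the two lattices by $\Phi$. Then $\nu_s$ and $\nu_{s'}\circ\tau$ agree on the solid minors and have the same value semigroup. In particular both are monomial. By Proposition~\ref{prop:seed}, $\nu_{s'}\circ\tau$ belongs to $s$ and agrees with $\nu_s$ on the cluster of $s$. So $\tau$ conjugates $s$ to $s'$, and $\Phi=\Phi_\tau$.

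For the last claim, note that $\Phi_\tau$ transforms $SL_n$-weights as $\tau$ does. The elements of $\G$ act on the weight lattice by the maps $\pm\sigma$ with $\sigma\in S_n$, which are distinct for $n\ge3$. The weights of the lattice points of $\Xi_s(\lambda)$ span this lattice over $\Q$. So the restriction of $\Phi_\tau$ determines $\tau$.
\end{proof}

Corollary~\ref{cor:string} follows by composing with the equivalence $\Psi$ of \cite{BF19}.

\subsection{Toric Fano limits}
\begin{corollary}\label{cor:fano}
The toric varieties of $\Xi_s(2\rho)$ and $\Xi_{s'}(2\rho)$ are isomorphic as abstract varieties if and only if some $\tau\in\G$ conjugates $s$ to $s'$.
\end{corollary}

\begin{proof}
The lattice point $\sum_fe_f$ has degree $2\rho$, and all facet forms equal $1$ on it. So by Lemma~\ref{lem:facets}, $\Xi_s(2\rho)$ is the anticanonical polytope of its toric variety. The maximal tori in the automorphism group of a complete toric variety are conjugate. Hence two such varieties are isomorphic if and only if their fans are, that is, if and only if their anticanonical polytopes are unimodularly equivalent. Now apply Theorem~\ref{thm:main}.
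\end{proof}

\subsection{The size of an equivalence class}
We use the planar trees familiar from the positive tropical Grassmannian \cite{SW05}.

\begin{corollary}\label{cor:count}
Fix a seed $s$ and a regular dominant weight $\lambda$. There are at most $2^n$ triples $(s',\lambda',\phi)$ with $\lambda'$ regular dominant and $\phi:\Xi_s(\lambda)\to\Xi_{s'}(\lambda')$ a unimodular equivalence.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} each triple comes from some $\tau=\eta\sigma$ with $\eta\in\{\mathrm{id},\theta\}$. We first check that $\tau$ determines the triple. Suppose that it conjugates $s$ to both $s'$ and $s''$, and identify the lattices of $s'$ and $s''$ by the two maps $\Phi_\tau$. By \eqref{eq:final}, $\nu_{s'}$ and $\nu_{s''}$ then agree on all minors, and they have the same value semigroup. So $s'=s''$ by Proposition~\ref{prop:seed} and Lemma~\ref{lem:oneseed}.

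It remains to count the possible $\sigma$. For a monomial valuation $\nu$ and $a<b$, formula \eqref{eq:branch} gives
\[
\nu(p_{ab})-\nu(p_a)-\nu(p_b)=\min\{\nu(y_c)\mid a\le c<b\}.
\]
Group the pairs $\{a,b\}$ according to this value. The union of the pairs in one group is an interval. The $n-1$ intervals so obtained are the sets of leaves below the inner vertices of a rooted binary tree with leaves $[n]$.

By \eqref{eq:final}, $\sigma$ maps the intervals of $\nu_s$ to those of $\nu_{s'}\circ\eta$. So $\sigma$ orders the leaves according to a planar embedding of the tree of $\nu_s$. There are $2^{n-1}$ such embeddings, and two choices of $\eta$.
\end{proof}

\begin{remark}
The bound is attained by the Gelfand-Tsetlin polytope. Take $\lambda\ne\theta\lambda$. By \cite{CKLP21,CKL20} there are $2^{n-2}$ commutation classes of reduced words whose string polytope at $\lambda$ is equivalent to it. They have different sets of chamber minors, so they give different seeds. Each of these string polytopes has a non-trivial automorphism, which reverses the range of the first string coordinate. This gives $2^{n-1}$ triples with $\lambda'=\lambda$. The diagram automorphism gives as many with $\lambda'=\theta\lambda$.
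\end{remark}

\subsection{The hypotheses}
We end with two examples showing that the assumptions cannot be dropped.

\begin{example}
For every seed, $\Xi_s(\omega_1)$ is a unimodular simplex with vertices $\nu_s(p_1),\dots,\nu_s(p_n)$. So Theorem~\ref{thm:main} fails for non-regular weights.
\end{example}

\begin{example}
For $n=3$ there are two seeds. The semigroup algebra of one of them is generated by the six minors, subject to the single relation $p_2p_{13}=p_1p_{23}$. The transposition $(12)$ conjugates this seed to itself, although it does not preserve the set of frozen variables.

Exchanging $p_1$ and $p_{23}$ and fixing the other generators is also an automorphism of the cone. It does not map slices to slices, so it is not of the form $\Phi_\tau$. Thus in Theorem~\ref{thm:main} the polytopes cannot be replaced by the cones without their grading.
\end{example}

\end{document}
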